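\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cconv}{\operatorname{\overline{conv}}}

\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{thm}{Theorem}

\title[Convex hulls of bounded monomials]{Convex hulls of bounded monomials on intersections of two-variable cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a monomial in $n$ positive variables, with arbitrary real exponents, whose value is confined to an interval. When the domain is defined by variable bounds and any number of homogeneous two-variable inequalities, we describe the closed convex hull of the graph exactly, by finitely many power cones. For a single two-variable cone we give the hull in the original variables for every $n$. We show that the general description fails if the inequalities are not homogeneous or involve three variables, and that no second-order cone description has polynomial size in general. We also compute the volume of the hull for positive exponents.
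\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $N=\{1,\dots,n\}$ and $a\in\R^n$. Let $f(x)=x^a=\prod_{k\in N}x_k^{a_k}$ be defined on the open orthant $\R^n_{++}$, and let $\beta=\sum_{k\in N}a_k$. Given $0<\ell<u<+\infty$ and $\D\subseteq\R^n_+$, we look for the convex hull of
\[
F(\D)=\{(x,f(x)):x\in X\cap\D\},\qquad X=\{x\in\R^n_{++}:\ell\le f(x)\le u\}.
\]
Such sets arise when a global optimization solver replaces a term of a polynomial or signomial by an auxiliary variable $z$ and then derives bounds on $z$. Their convex hull is the best relaxation that can be obtained from that term alone.

Most earlier work concerns boxes. For $x_1x_2$, the inequalities of McCormick \cite{mccormick} were strengthened under bounds on $z$ by Belotti, Miller and Namazifar \cite{bmn}, and the hull was described by Anstreicher, Burer and Park \cite{abp}. Nguyen, Richard and Tawarmalani \cite{nrt} treat families of bivariate monomials with exponents at least one. Tawarmalani and Richard \cite{tr} develop decomposition techniques and apply them to an inequality between two monomials. Lee, Skipper and Speakman \cite{lss} study the product of $n$ variables when at most one of them has a positive lower bound. For one quadratic equation over any polytope, Santana and Dey \cite{sd} prove that the hull is second-order cone representable.

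\subsection{Beyond a single wedge}

Belotti \cite{belotti} replaces the box by the \emph{wedge}
\[
W_{ij}=\{x\in\R^n_+:px_i\le x_j\le qx_i\},\qquad 0<p<q.
\]
For positive exponents he finds the upper envelope of $f$ for all $n$, and the convex hull of $F(W_{12})$ for $n=2$. He leaves open the lower envelope for $n>2$ and the case of negative exponents, and notes that the hull over a box is unknown already for $n=2$. An extension to real exponents for $n=2$ on a wedge is announced by Gusev and Bernal Neira \cite[entry M17]{gb}; we claim no novelty for that case.

This article treats all of these cases together. We allow any $n$, any real exponents, and any domain of the form
\begin{equation}\label{eq:D}
\D=\{x\in\R^n_+:\ x_j\le c_{ij}x_i\ \ \forall (i,j)\in A_0,\quad \ell_k\le x_k\le u_k\ \ \forall k\in N\},
\end{equation}
where $A_0\subseteq N\times N$, $c_{ij}>0$ and $0\le\ell_k\le u_k\le+\infty$. We call such a set a \emph{ratio polyhedron}. Our main result, Theorem~\ref{thm:main}, is an exact conic description of the closed convex hull of $F(\D)$.

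As in \cite{sd}, and in the envelope constructions of Khajavirad and Sahinidis \cite{ks}, we reduce the hull to finitely many convex pieces lying in faces of the domain. The reduction works here because a monomial restricted to a face of a ratio polyhedron is again a monomial. One might hope that, as in the quadratic case, the conclusion holds for every polytope. We prove that it does not.

We write $T^+$ for the set of points of $T$ whose coordinates are all positive, $\cconv$ for the closed convex hull, and $C_\xi=\{x\in\R^n_{++}:f(x)=\xi\}$.

\begin{defn}
As in \cite{belotti}, the \emph{lower envelope} $E_L(f,X\cap\D)$ and the \emph{upper envelope} $E_U(f,X\cap\D)$ are the convex hulls of the epigraph and of the hypograph of $f$ over $X\cap\D$. They equal $\conv F(\D)+\{0\}\times\R_+$ and $\conv F(\D)-\{0\}\times\R_+$.
\end{defn}

\begin{defn}
A set is \emph{power-cone representable} if it is an affine image of an affine section of a finite product of half-lines and cones
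\[
\mathcal P_\alpha=\{t\in\R_+^2\times\R:|t_3|\le t_1^\alpha t_2^{1-\alpha}\},\qquad 0<\alpha<1.
\]
The number of factors is the \emph{size} of the representation. The set is \emph{second-order cone (SOC) representable} if $\alpha=\frac12$ suffices. It is \emph{semidefinite representable} if it is an affine image of an affine section of a cone of positive semidefinite matrices.
\end{defn}

Section~\ref{sec:cone} gives the hull over any polyhedral cone when the exponents have the same sign, and Section~\ref{sec:wedge} gives it over a wedge for real exponents. Section~\ref{sec:ratio} proves the main theorem, and Section~\ref{sec:limits} shows its limits. Volumes are computed in Section~\ref{sec:volume}, and Section~\ref{sec:end} lists what remains open.

\section{Convex hull of $F(K)$ for a cone $K$}\label{sec:cone}

We use two standard facts. If $\alpha\ge0$ and $\sum_k\alpha_k\le1$, then $t^\alpha$ is concave and nondecreasing on the nonnegative orthant. If $\sum_k\alpha_k=1$ and exactly one $\alpha_k$ is positive, then $t^\alpha$ is convex on the open orthant. The first identity of the next lemma is \cite[Theorem 1]{tr}.

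\begin{lemma}\label{lem:split}
Let $T$ be convex, $\rho:T\to\R$ continuous, and $\xi\in\R$. Let $T^=$, $T^\le$, $T^\ge$ be the subsets of $T$ where $\rho=\xi$, $\rho\le\xi$, $\rho\ge\xi$. Then
\[
\conv T^==\conv T^\le\cap\conv T^\ge,\qquad \cconv T^==\cconv T^\le\cap\cconv T^\ge .
\]
\end{lemma}

\begin{proof}
Only the inclusions $\supseteq$ need proof. Let $v$ lie in both convex hulls. If $\rho(v)=\xi$ we are done, so by symmetry let $\rho(v)>\xi$. Write $v$ as a convex combination $\sum_k\lambda_kv^k$ of points of $T^\le$. Choose $s_k\in(0,1]$ with $v+s_k(v^k-v)\in T^=$. Then $v$ is a convex combination of these points, with weights proportional to $\lambda_k/s_k$.

Now let $v$ lie in both closed hulls, and take $v'\in\conv T^\le$ and $v''\in\conv T^\ge$ arbitrarily close to $v$. If $\rho(v')\ge\xi$ or $\rho(v'')\le\xi$, then $v'$ or $v''$ is in $\conv T^=$ by the first identity. Otherwise the segment $[v',v'']$ meets $T^=$.
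\end{proof}

For $\beta\ne0$, let $\theta$ be the affine function that agrees with $z^{1/\beta}$ at $z=\ell$ and $z=u$. For $z\in[\ell,u]$ put
\[
\tau_-(z)=\min\{z^{1/\beta},\theta(z)\},\qquad \tau_+(z)=\max\{z^{1/\beta},\theta(z)\}.
\]
Since $z^{1/\beta}$ is convex or concave, $\tau_-$ is convex, $\tau_+$ is concave, and the region between them is the convex hull of the graph of $z^{1/\beta}$ on $[\ell,u]$. In the notation of \cite{belotti}, $\theta(z)=(z-z_0)/\gamma^{1/\beta}$.

\begin{lemma}\label{lem:slice}
Let $\beta\ne0$, let $K\subseteq\R^n_+$ be a convex cone with $K^+\ne\emptyset$, and let $\Sigma=\conv(K\cap C_1)$. Then
\[
\conv F(K)=\{(te,z):\ e\in\Sigma,\ \ \ell\le z\le u,\ \ \tau_-(z)\le t\le\tau_+(z)\}.
\]
\end{lemma}

\begin{proof}
The points of $F(K)$ are the pairs $(z^{1/\beta}e,z)$ with $e\in K\cap C_1$ and $z\in[\ell,u]$. A convex combination of such points with weights $\lambda_k$ equals $(te,z)$, where $(t,z)=\sum_k\lambda_k(z_k^{1/\beta},z_k)$ and $e=\sum_k(\lambda_kz_k^{1/\beta}/t)e^k\in\Sigma$.

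Conversely, let $(t,z)=\sum_k\lambda_k(z_k^{1/\beta},z_k)$ and $e=\sum_j\mu_je^j$ be convex combinations. Then $(te,z)=\sum_{k,j}\lambda_k\mu_j(z_k^{1/\beta}e^j,z_k)$.
\end{proof}

\begin{thm}\label{thm:cone}
Let the exponents be all positive or all negative, and let $K$ be the cone generated by $r^1,\dots,r^m\in\R^n_+$, with $K^+\ne\emptyset$. For $x\in K$ define
\[
g(x)=x^{a/\beta},\qquad h(x)=\min\Big\{\sum_k\lambda_kg(r^k):\ \sum_k\lambda_kr^k=x,\ \lambda\ge0\Big\}.
\]
Then $\cconv F(K)$ equals
\[
H=\{(x,z)\in K\times[\ell,u]:\ h(x)\le\tau_+(z),\ g(x)\ge\tau_-(z)\}.
\]
If all of the $r^k$ lie in $\R^n_{++}$, or none does, then $\conv F(K)=H$.
\end{thm}

\begin{proof}
The function $g$ is continuous, concave and homogeneous of degree one on $\R^n_+$. It is therefore superadditive, which gives $h\le g$. The function $h$ is polyhedral and convex. Hence $H$ is closed and convex, and it contains $F(K)$.

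Let $(x,z)\in H$. Then $g(x)>0$, so $x\in K^+$. The set $I=\{t>0:x\in t\Sigma\}$ is an interval containing $g(x)$. If $x=\sum_kx^k$ with $x^k\in K^+$, then $\sum_kg(x^k)\in I$, because $x^k/g(x^k)\in C_1$. Take $\lambda$ optimal for $h(x)$ and
\[
x^k=(1-\epsilon)\lambda_kr^k+\epsilon x/m,\qquad\epsilon\downarrow0 .
\]
This shows that $h(x)$ is in the closure of $I$. If all $r^k$ are positive, the terms $\lambda_kr^k$ with $\lambda_k>0$ show that $h(x)\in I$.

The number $t=\min\{g(x),\tau_+(z)\}$ lies in $[\tau_-(z),\tau_+(z)]$ and in $[h(x),g(x)]$. If all $r^k$ are positive, then $t\in I$. If none is, then $h(x)=0<t$ and again $t\in I$. In both cases $(x,z)\in\conv F(K)$ by Lemma~\ref{lem:slice}. In general $t$ is a limit of numbers $t'\in I$, and the points $((t/t')x,z)\in\conv F(K)$ tend to $(x,z)$.
\end{proof}

An elementary special case supplies the envelope left open in \cite{belotti}.

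\begin{corollary}\label{cor:flat}
For $n>2$ and positive exponents,
\begin{align*}
\conv F(W_{ij})&=\{(x,z)\in W_{ij}^+\times[\ell,u]:f(x)\ge\min\{z,\theta(z)^\beta\}\},\\
E_L(f,X\cap W_{ij})&=\{(x,z)\in W_{ij}^+\times\R:f(x)\ge\ell,\ z\ge\ell\}.
\end{align*}
\end{corollary}

\begin{proof}
The wedge is generated by $e_i+pe_j$, $e_i+qe_j$ and the unit vectors $e_k$ with $k\ne i,j$. None of these is positive, so $h=0$. The second formula follows from the first because $\min\{z,\theta(z)^\beta\}$ is increasing and equals $\ell$ at $z=\ell$.
\end{proof}

\section{Convex hull over $W_{ij}$ for real exponents}\label{sec:wedge}

Take $(i,j)=(1,2)$ and write $W=W_{12}$. Let $s=a_1+a_2$ and $\bar a=(s,a_3,\dots,a_n)$. Let $n_+$ and $n_-$ be the numbers of positive and of negative entries of $\bar a$. We assume $\bar a\ne0$. This only excludes $f=(x_2/x_1)^{a_2}$, which is covered by Theorem~\ref{thm:main}.

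Put $\phi=x_1^{a_1}x_2^{a_2}$. If $s\ne0$, the linear form
\[
L(x)=\frac{p^{a_2/s}(qx_1-x_2)+q^{a_2/s}(x_2-px_1)}{q-p}
\]
agrees with $\phi^{1/s}$ when $x_2=px_1$ and when $x_2=qx_1$. It is the form used in \cite{belotti} for positive exponents. Define $\phi_-$ and $\phi_+$ as the minimum and the maximum of $\{\phi,L^s\}$ if $s\ne0$, and of $\{p^{a_2},q^{a_2}\}$ if $s=0$. On $W^+$ define
\begin{align*}
f_-(x)&=\begin{cases}\phi_-(x)\prod_{k\ge3}x_k^{a_k}&\text{if $n_+=0$, or if $n_+=1$ and $\beta\ge0$},\\ 0&\text{otherwise},\end{cases}\\
f_+(x)&=\begin{cases}\phi_+(x)\prod_{k\ge3}x_k^{a_k}&\text{if $n_-=0$, or if $n_-=1$ and $\beta\le0$},\\ +\infty&\text{otherwise}.\end{cases}
\end{align*}
Note that $f_-\le f\le f_+$.

\begin{prop}\label{prop:level}
For every $\xi>0$, the sets $\{f_-\le\xi\}$ and $\{f_+\ge\xi\}$ are convex, and their intersection is $W^+\cap\cconv(W\cap C_\xi)$.
\end{prop}

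\begin{proof}
Let $U=\{x\in W^+:f(x)\le\xi\}$ and $U'=\{x\in W^+:f_-(x)\le\xi\}$. We prove that $U'=W^+\cap\cconv U$. Replacing $a$ by $-a$ replaces $f$ by $1/f$ and $f_-$ by $1/f_+$, which gives the same statement for the superlevel sets. Lemma~\ref{lem:split} then concludes the proof.

\smallskip
\noindent\emph{Case 1: $n_+=0$, or $n_+=1$ and $\beta\ge0$.}
We first show that $U'$ is convex. If $s\ne0$, then $\phi^{1/s}$ is either concave and at least $L$ on $W^+$, or convex and at most $L$. So $\min\{\phi^{1/s},L\}$ is convex and $\max\{\phi^{1/s},L\}$ is concave. Hence $\phi_-^{1/s}$ is convex if $s>0$ and concave if $s<0$.

Whether or not $s=0$, we can therefore write $f_-=\kappa\prod_kw_k^{\bar a_k}$, where $\kappa>0$ and each $w_k$ is a positive function that is convex if $\bar a_k>0$ and concave if $\bar a_k<0$. If $n_+=0$, then $\log f_-$ is convex. Otherwise let $\bar a_j$ be the positive entry. Then $U'$ is defined by
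\[
w_j\le(\xi/\kappa)^{1/\bar a_j}\prod_{k\ne j}w_k^{|\bar a_k|/\bar a_j}.
\]
The exponents on the right sum to at most one because $\beta\ge0$, so the right side is concave. Thus $U'$ is convex. It is closed in $W^+$ and contains $U$, so it contains $W^+\cap\cconv U$.

Conversely, let $x=(x_1,x_2,y)\in U'$. Suppose $s\ne0$. If $\phi_-(x)=\phi(x)$, then $x\in U$. If not, $x$ lies between two points with $x_2/x_1=p$ and $x_2/x_1=q$ that have the same $y$ and the same value of $L$ as $x$. At both points $f$ equals $f_-(x)$, so $x\in\conv U$.

Suppose $s=0$, and choose $r\in\{p,q\}$ with $r^{a_2}=\phi_-$. Then $(\epsilon,r\epsilon,y)\in U$ for all $\epsilon>0$. Some $a_k$ with $k\ge3$ is nonzero, so there is $y'$ with $(x_1,x_2,y')\in U$. Then $(x_1/\epsilon,x_2/\epsilon,y')\in U$ as well. The combination of these two points with weights $1-\epsilon$ and $\epsilon$ tends to $x$ as $\epsilon\downarrow0$.

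\smallskip
\noindent\emph{Case 2: $n_+\ge2$, or $n_+=1$ and $\beta<0$.}
Here $U'=W^+$. Fix $x\in W^+$. The linear map
\[
t\mapsto(t_1x_1,t_1x_2,t_2x_3,\dots,t_{n-1}x_n)
\]
sends $\R^{n-1}_{++}$ into $W^+$ and $\mathbf 1$ to $x$, and $f$ has the value $f(x)t^{\bar a}$ at the image of $t$. It suffices to obtain $\mathbf 1$ as a limit of convex combinations of points at which $t^{\bar a}$ tends to zero.

List the positive entries of $\bar a$ first. If $n_+\ge2$, take the midpoint of $(\epsilon,2-\epsilon,1,\dots,1)$ and $(2-\epsilon,\epsilon,1,\dots,1)$. If $n_+=1$ and $\beta<0$, combine $(\epsilon,\frac12,\dots,\frac12)$ and $\epsilon^{-1}(1,\frac12,\dots,\frac12)$ with weights $1-\epsilon$ and $\epsilon$.
\end{proof}

Let $\psi_-(z)$ and $\psi_+(z)$ be the minimum and the maximum of $\{z,\theta(z)^\beta\}$ if $\beta\ne0$. If $\beta=0$, let $\psi_-(z)=\ell$ and $\psi_+(z)=u$.

\begin{thm}\label{thm:wedge}
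For every $n\ge2$ and every $a\in\R^n$ with $\bar a\ne0$, the set $\cconv F(W)$ is the closure of
\[
H=\{(x,z)\in W^+\times[\ell,u]:\ f_-(x)\le\psi_+(z),\ f_+(x)\ge\psi_-(z)\}.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:level}, a point of $W^+\times[\ell,u]$ is in $H$ if and only if
\begin{equation}\label{eq:xi}
x\in\cconv(W\cap C_\xi)\quad\text{for some }\xi\in[\psi_-(z),\psi_+(z)].
\end{equation}
Let $\beta\ne0$. Then $t\Sigma=\conv(W\cap C_{t^\beta})$, and $t\mapsto t^\beta$ maps $[\tau_-(z),\tau_+(z)]$ onto $[\psi_-(z),\psi_+(z)]$. So Lemma~\ref{lem:slice} gives $\conv F(W)\subseteq H\subseteq\cconv F(W)$.

Let $\beta=0$. Then $H$ is convex by Proposition~\ref{prop:level}, and it contains $F(W)$. Take $(x,z)\in H$ and $\xi$ as in \eqref{eq:xi}. The set $W\cap C_\xi$ is invariant under positive scaling, so $(x/\epsilon,\xi)\in\cconv F(W)$ for all $\epsilon>0$. Some $a_k$ with $k\ge3$ is nonzero, so there is $y\in W^+$ with $f(y)=z$, and $(\epsilon y,z)\in F(W)$. Finally, $\epsilon(x/\epsilon,\xi)+(1-\epsilon)(\epsilon y,z)$ tends to $(x,z)$.
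\end{proof}

For $n=2$ and positive exponents the two inequalities read $L(x)^\beta\le\psi_+(z)$ and $f(x)\ge\psi_-(z)$, which is the hull found in \cite{belotti}. For $f=x_1x_2/x_3$ the only nonlinear inequality is $L(x)^2\le x_3z$.

\section{Convex hull over a ratio polyhedron}\label{sec:ratio}

Let $\D$ be as in \eqref{eq:D}, with $F(\D)\ne\emptyset$. We homogenize, using vectors $w=(w_0,x,z)$ indexed by $M=\{0,1,\dots,n+1\}$. Drop the bounds $\ell_k=0$ and $u_k=+\infty$, and multiply all other bounds, including $\ell$ and $u$, by $w_0$. Every constraint then compares two coordinates, and we obtain a cone
\[
K=\{w\in\R^M_+:w_j\le c_{ij}w_i\ \ \forall(i,j)\in A\},\qquad c_{ij}>0.
\]
We regard $(M,A)$ as a directed graph; connectivity always ignores directions. With $b=(1-\beta,a,-1)$ we have
\begin{equation}\label{eq:hom}
\{w\in K^+:w^b=1\}=\{t(1,x,z):t>0,\ (x,z)\in F(\D)\}.
\end{equation}
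Write $b(B)=\sum_{k\in B}b_k$ for $B\subseteq M$, so that $b(M)=0$. We convexify
\[
S(b)=\{w\in K^+:w^b\ge1\}.
\]
The construction only uses $b(M)=0$, so it applies to $-b$ as well.

Let $G$ be a face of $K$ with $G^+\ne\emptyset$, and let $A_G$ be the set of arcs whose inequality is tight on all of $G$. The \emph{blocks} of $G$ are the connected components of $(M,A_G)$. Fix a point $r\in G^+$. Every $w\in G$ satisfies $w_k=t_Br_k$ for $k\in B$, where $t_B\ge0$ is a linear function of $w$, one for each block $B$. On $G^+$ we have
\[
w^b=r^b\prod_Bt_B^{\,b(B)}.
\]

\begin{defn}
The face $G$ is \emph{admissible} for $b$ if it meets $S(b)$ and at most one of its blocks has $b(B)<0$. If there is such a block $B_0$, let
\begin{equation}\label{eq:PG}
P_G(b)=\Big\{w\in G:\ t_{B_0}\le\Big(r^b\prod_{B:\,b(B)>0}t_B^{\,b(B)}\Big)^{1/|b(B_0)|}\Big\}.
\end{equation}
If there is none, let $P_G(b)=G$.
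\end{defn}

The exponents of the $t_B$ on the right of \eqref{eq:PG} sum to one. If no block is negative, then all $b(B)$ vanish and $w^b$ is constant on $G^+$. In both cases $P_G(b)$ is a closed convex cone, and
\begin{equation}\label{eq:PGplus}
P_G(b)^+=G\cap S(b)\ne\emptyset .
\end{equation}
A second family of cones accounts for the boundary of the orthant.

\begin{defn}
A connected set $Z\subseteq M$ is \emph{vanishing} for $b$ if $b(Z)<0$ and there is no arc $(i,j)\in A$ with $i\in Z$ and $j\notin Z$. We put $K_Z=\{w\in K:w_k=0\ \forall k\in Z\}$.
\end{defn}

\begin{prop}\label{prop:key}
The set $\cconv S(b)$ equals the Minkowski sum
\[
R(b)=\sum_{G\ \mathrm{admissible}}P_G(b)+\sum_{Z\ \mathrm{vanishing}}K_Z .
\]
\end{prop}

\begin{proof}
We first prove $R(b)\subseteq\cconv S(b)$. The right side is a convex cone, so we may treat each summand separately. A closed convex subset of the orthant that has a positive point is the closure of its positive points. By \eqref{eq:PGplus}, $P_G(b)$ thus lies in the closure of $S(b)$.

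Let $Z$ be vanishing, $w\in K_Z$, $v\in K^+$ and $\epsilon>0$. Multiply the coordinates of $w+\epsilon v$ indexed by $Z$ by $\delta\in(0,1]$. The result is in $K^+$, because no arc leaves $Z$. The monomial is multiplied by $\delta^{b(Z)}$, so the result is in $S(b)$ for small $\delta$. Its distance from $w$ is at most $\epsilon\|v\|$. Hence $K_Z$ also lies in the closure of $S(b)$.

A finite sum of closed convex cones in the orthant is closed. It therefore remains to prove that each $w\in S(b)$ is in $R(b)$. Let $G$ be the smallest face of $K$ containing $w$, so that $A_G$ is the set of arcs tight at $w$. We use induction on the number of blocks of $G$. If at most one block is negative, then $G$ is admissible and $w\in P_G(b)$. This includes the case of a single block.

Otherwise take distinct blocks with $b(B_1)=-\mu_1<0$ and $b(B_2)=-\mu_2<0$. For $t\in[-\mu_1,\mu_2]$, obtain $w(t)$ from $w$ by multiplying the coordinates in $B_1$ by $1+t/\mu_1$ and those in $B_2$ by $1-t/\mu_2$. Then $w(t)$ is affine in $t$. For $-\mu_1<t<\mu_2$, the inequality $1+y\le e^y$ gives
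\begin{equation}\label{eq:line}
w(t)^b=w^b\,(1+t/\mu_1)^{-\mu_1}(1-t/\mu_2)^{-\mu_2}\ge w^be^{-t}e^{t}\ge1 .
\end{equation}
Arcs inside a block remain satisfied along this segment, and those in $A_G$ remain tight. Arcs between different blocks are slack at $t=0$. Hence the values $t\in[-\mu_1,\mu_2]$ with $w(t)\in K$ form an interval $[t_1,t_2]$ with $t_1<0<t_2$. There are two cases at $t_2$.

\smallskip
\noindent\emph{Case 1: $t_2<\mu_2$.} Then $w(t_2)\in S(b)$ by \eqref{eq:line}, and some arc between two different blocks is tight at $w(t_2)$. The smallest face containing $w(t_2)$ has fewer blocks than $G$, so $w(t_2)\in R(b)$ by induction.

\smallskip
\noindent\emph{Case 2: $t_2=\mu_2$.} Then $w(t_2)$ is a point of $K$ whose zero coordinates are exactly those in $B_2$. An arc $(i,j)$ with $i\in B_2$ and $j\notin B_2$ would be violated at this point, so there is none. Thus $B_2$ is vanishing and $w(t_2)\in K_{B_2}\subseteq R(b)$.

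\smallskip
In the same way $w(t_1)\in R(b)$. Since $w$ lies between $w(t_1)$ and $w(t_2)$, it is in $R(b)$.
\end{proof}

Let $m\le n$ be the number of variables $x_k$ that occur in a ratio constraint or have a nontrivial bound in \eqref{eq:D}. At most $m+2$ nodes of $M$ are incident to an arc.

\begin{lemma}\label{lem:count}
At most $16^{m+2}$ faces of $K$ contain a positive point, and at most $2^{m+2}+n$ sets are vanishing for $b$.
\end{lemma}

\begin{proof}
For such a face $G$, choose a spanning forest $T$ of $(M,A_G)$ and let $d=\sum_{(i,j)\in T}(e_j-e_i)$. On $K^+$ we have
\[
w^d=\prod_{(i,j)\in T}w_j/w_i\le\prod_{(i,j)\in T}c_{ij}.
\]
Equality holds exactly when the arcs of $T$ are tight. This happens exactly when $w$ is a multiple of $r$ on each block, that is, when $w\in G$. So $G^+$ is the set of maximizers of $w^d$ on $K^+$, and $d$ determines $G$.

The vector $d$ is supported on the nodes incident to arcs. It is a difference of two nonnegative integer vectors on these nodes, each with sum at most $m+2$. This leaves at most $\binom{2m+4}{m+2}^2\le16^{m+2}$ choices. A vanishing set is connected, so it is an isolated node or a set of nodes incident to arcs.
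\end{proof}

\begin{thm}\label{thm:main}
For every $a\in\R^n$ and every ratio polyhedron $\D$ with $F(\D)\ne\emptyset$,
\[
\cconv F(\D)=\{(x,z):(1,x,z)\in R(b)\cap R(-b)\}.
\]
This set has a power-cone representation of size $2^{O(m)}n^2$, and it is SOC representable if $a$ is rational. If $0<\ell_k\le u_k<+\infty$ for all $k$, then $\conv F(\D)$ is closed and there are no vanishing sets.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:split} to the function $w^b$ on $K^+$. By Proposition~\ref{prop:key}, the closed convex hull of the set \eqref{eq:hom} is $R(b)\cap R(-b)$. The convex hull of that set is $\{t(1,v):t>0,\ v\in\conv F(\D)\}$, and its closure contains $(1,v)$ if and only if $v\in\cconv F(\D)$. This proves the formula.

Introduce one vector of variables for each summand of $R(b)$ and of $R(-b)$. After discarding the weaker of any two parallel arcs, each summand needs $O(n+m^2)$ linear inequalities and at most one inequality of the form \eqref{eq:PG}. A weighted geometric mean is a nested composition of two-term geometric means, so \eqref{eq:PG} needs $O(n)$ cones $\mathcal P_\alpha$. Lemma~\ref{lem:count} now gives the size. If $a$ is rational, then so is every $\alpha$, and $\mathcal P_\alpha$ is SOC representable \cite[Lecture 3]{bn}.

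If all bounds are positive and finite, then $F(\D)$ is compact. Moreover every node is joined to node $0$ by arcs in both directions. The only nonempty set that no arc leaves is then $M$, and $b(M)=0$.
\end{proof}

For boxes the admissible faces are easy to list. We state the result for positive exponents, the setting of the question in \cite{belotti}. A variable is \emph{free} on a face if it is not constant there.

\begin{corollary}\label{cor:box}
Let $a>0$ and $\D=\prod_k[\ell_k,u_k]$ with $0<\ell_k<u_k<+\infty$, and assume $F(\D)\ne\emptyset$. Then $\conv F(\D)=H_U\cap H_L$, where $H_U$ and $H_L$ are the convex hulls of the following finite families of convex sets. Here $G$ denotes a face of $\D\times[\ell,u]$.
\begin{enumerate}
\item For $H_U$, take $\{(x,z)\in G:z\le f(x)\}$, where $G$ is one of the facets $z=\ell$ and $z=u$, or a face on which $z$ is free and the exponents of the free variables $x_k$ sum to at most one.
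\item For $H_L$, take $\{(x,z)\in G:z\ge f(x)\}$, where $G$ is an edge, or a two-dimensional face whose free variables are $z$ and some $x_k$ with $a_k\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The only point of $K$ with $w_0=0$ is the origin. So the section $w_0=1$ of a sum of convex subcones of $K$ is the convex hull of their sections.

Let $J$ index the free variables $x_k$ of a face. Each free variable forms a block, and all other nodes form one block with node $0$. The weight $b(B)$ of that block is $1-\sum_{k\in J}a_k$ if $z$ is free, and $-\sum_{k\in J}a_k$ if not. Requiring at most one negative block for $b$ gives the faces in (1) and their subfaces. Requiring it for $-b$ gives the faces in (2) and their subfaces.
\end{proof}

For $n=2$, the two families have at most $11$ and $16$ members.

\section{Limits of the conic description}\label{sec:limits}

The constraints of a ratio polyhedron, other than bounds, are homogeneous and involve two variables. We show that neither property can be dropped, and that the size in Theorem~\ref{thm:main} cannot be made polynomial for second-order cones. Representability passes to sections by hyperplanes and to affine images, with no increase in size. It therefore suffices to exhibit a suitable exposed face of the hull.

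We use three known results.
\begin{itemize}
\item[(R1)] Let $Q$ be a closed, pointed, full-dimensional convex cone with an infinite set $V$ of extreme rays. Suppose that for any two rays of $V$ there is a linear form, nonnegative on $Q$, that vanishes on these two and on no other ray of $V$. Then $Q$ is not a linear image of a linear section of a finite product of closed convex cones whose chains of nonempty faces have at most three members. This is the case $k=2$ of Saunderson \cite[Theorem 1.4]{saunderson}, which extends work of Fawzi and of Averkov. It applies to half-lines and to the cones $\mathcal P_\alpha$.
\item[(R2)] The cone of copositive $5\times5$ matrices is not semidefinite representable (Bodirsky, Kummer and Thom \cite{bkt}).
\item[(R3)] For $k\ge2$, every SOC representation of the correlation polytope $\conv\{\sigma\sigma^\top:\sigma\in\{0,1\}^k\}$ has size at least $7^{-1/2}(9/7)^{k/2}$ (Fawzi and Parrilo \cite[Theorem 1]{fp}).
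\end{itemize}
The first two constructions rest on the identity
\begin{equation}\label{eq:id}
(\xi^2-t^2)(y^2-\xi^2)=\xi^2(y-t)^2-(ty-\xi^2)^2 .
\end{equation}
Throughout this section $0<\ell<u$ are arbitrary.

\begin{prop}\label{prop:nonhom}
Let $n=12$, let $a_k=\frac16$ for all $k$, and let
\[
\D=\{x\in[0,2+2u]^{12}:\ x_{4k-3}+x_{4k-2}=2,\ \ x_{4k}-x_{4k-1}=2,\ \ k=1,2,3\}.
\]
Then $\conv F(\D)$ is compact and is not power-cone representable.
\end{prop}

\begin{proof}
The function $f$ extends continuously by zero to the boundary of the orthant, so $F(\D)$ is compact. Write
\[
(x_{4k-3},x_{4k-2},x_{4k-1},x_{4k})=(1-t_k,\,1+t_k,\,y_k-1,\,y_k+1),
\]
so that $|t_k|<1<y_k$ on $F(\D)$. Let $(c_1,c_2,c_3)=(\frac12,1,2)$. By \eqref{eq:id} with $\xi=1$ and the arithmetic-geometric mean inequality, the points of $F(\D)$ satisfy
\[
z=\prod_{k=1}^3\big((y_k-t_k)^2-(t_ky_k-1)^2\big)^{1/6}\le\prod_{k=1}^3(y_k-t_k)^{1/3}\le\frac13\sum_{k=1}^3c_k(y_k-t_k).
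\]
Equality holds throughout exactly when $t_ky_k=1$ and $c_k(y_k-t_k)=z$ for all $k$. In that case $c_k(y_k+t_k)=(z^2+4c_k^2)^{1/2}$. Each $z\in[\ell,u]$ gives one such point, and it lies in $F(\D)$ because $0<t_k<1<y_k\le1+2u$. So the hull has an exposed face that is affinely isomorphic to the convex hull $Q$ of the arc
\[
\Gamma(v)=\big(\sqrt v,\sqrt{v+1},\sqrt{v+4},\sqrt{v+16}\,\big),\qquad \ell^2\le v\le u^2 .
\]

Let $\nu<0$. A nontrivial linear combination of $j$ functions $(v+\gamma_i)^\nu$, with distinct $\gamma_i\ge0$, has at most $j-1$ zeros in $v>0$, counted with multiplicity. Indeed, dividing by $(v+\gamma_1)^\nu$ and differentiating gives a positive function times a combination of the $j-1$ functions $(v+\gamma_i)^{\nu-1}$, $i>1$. The claim follows from Rolle's theorem by induction on $j$. One more application of Rolle's theorem shows that a nonzero affine function, evaluated at $\Gamma(v)$, has at most four zeros in $v>0$. In particular $Q$ is full-dimensional.

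Given $v_1\ne v_2$, impose double zeros at both points. These are four homogeneous linear conditions on five coefficients, so they have a nonzero solution. It has no further zeros and does not change sign. Hence $[\Gamma(v_1),\Gamma(v_2)]$ is an exposed edge of $Q$ that contains no other point of the arc, and the cone over $Q$ satisfies the hypothesis of (R1). Since $Q$ is compact, homogenizing a power-cone representation of $Q$ would give one of this cone, contrary to (R1).
\end{proof}

\begin{prop}\label{prop:three}
There are integer exponents and a polyhedral cone $K\subseteq\R^{111}_+$, defined by homogeneous linear constraints with at most three variables each, such that $\conv F(K)$ is compact and is not semidefinite representable.
\end{prop}

\begin{proof}
The variables are $t$, $s_1,\dots,s_5$, and seven variables $\xi_\pi,y_\pi,v_{\pi1},\dots,v_{\pi5}$ for each of the $15$ pairs $\pi=(i,j)$ with $1\le i\le j\le5$. The constraints are
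\begin{gather*}
2t\le s_i\le3t,\qquad \xi_\pi=s_i+s_j,\qquad 16t\le y_\pi\le36t,\\
(v_{\pi1},\dots,v_{\pi5})=(y_\pi-t,\ \xi_\pi-t,\ \xi_\pi+t,\ y_\pi-\xi_\pi,\ y_\pi+\xi_\pi).
\end{gather*}
The monomial is
\[
f=t\prod_\pi\frac{\xi_\pi^2\,v_{\pi1}^2}{v_{\pi2}v_{\pi3}v_{\pi4}v_{\pi5}} .
\]
On $K^+$ the ratio of each variable to $t$ stays in a compact subset of $(0,+\infty)$. The same then holds for $f/t$, so $F(K)$ is compact.

By \eqref{eq:id}, each fraction is at least one, with equality exactly when $ty_\pi=\xi_\pi^2$. Thus $t\le z\le u$ on $F(K)$. The points of $F(K)$ with $t=u$ are those with $z=u$, $s\in[2u,3u]^5$ and $uy_{(i,j)}=(s_i+s_j)^2$, and every such $s$ occurs. At these points each product $s_is_j$ is a fixed linear function of $y$. Putting $\sigma=s/u-2\cdot\mathbf 1$, we see that the face $t=u$ of the hull maps affinely onto
\[
Q=\conv\{\sigma\sigma^\top:\sigma\in[0,1]^5\}.
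\]
The symmetric matrices having nonnegative inner product with all of $Q$ are exactly the copositive ones. The dual cone of a semidefinite representable convex set is semidefinite representable \cite[Chapter 3]{np}. By (R2), $Q$ is not semidefinite representable.
\end{proof}

The last construction encodes the correlation polytope in a single knapsack equation, a device known from the study of extended formulations \cite{pv}.

\begin{prop}\label{prop:size}
Let $k\ge2$, $n=k^2+1$, and let $f$ be the product of all $n$ variables. There is an intersection $K$ of $n-1$ wedges, with rational data, such that every SOC representation of $\conv F(K)$ has size at least $7^{-1/2}(9/7)^{k/2}$.
\end{prop}

\begin{proof}
Name the variables $x_0$ and $x_{ij}$, $1\le i,j\le k$. Choose distinct primes $\pi_{ij}=\pi_{ji}$, one for each pair $i<j$. Put
\[
q_{ii}=\prod_{j\ne i}\pi_{ij},\qquad q_{ij}=\pi_{ij}^{-2},\quad q_{ji}=\pi_{ij}^{-1}\quad(i<j).
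\]
Let $K$ require each $x_{ij}$ to lie between $x_0$ and $q_{ij}x_0$. Thus $x_{ij}=x_0(1+(q_{ij}-1)s_{ij})$ with $s_{ij}\in[0,1]$. Let $\omega=\frac1n\sum_{i,j}s_{ij}\log q_{ij}$. By strict convexity of the exponential function, on $F(K)$ we have
\[
u^{1/n}\ge z^{1/n}=x_0\prod_{i,j}\big(1+(q_{ij}-1)s_{ij}\big)^{1/n}\ge x_0e^{\omega}\ge x_0(1+\omega).
\]
The last expression is linear in $x$. Equality holds throughout exactly when $z=u$, $s$ is binary and $\omega=0$, and then $x_0=u^{1/n}$. So the hull has an exposed face that is affinely isomorphic to the convex hull of the binary $s$ with $\omega=0$.

By unique factorization, $\omega=0$ holds for binary $s$ if and only if $s_{ii}+s_{jj}=2s_{ij}+s_{ji}$ for all $i<j$. For every choice of the diagonal this system has exactly one binary solution, and it satisfies $s_{ij}=s_{ii}s_{jj}$ for $i<j$. The face therefore projects onto the correlation polytope, and (R3) applies.
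\end{proof}

Table~\ref{tab:summary} collects the results of Sections~\ref{sec:cone}--\ref{sec:limits}.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l}
\hline
Domain & Exponents & Closed convex hull\\
\hline
one wedge & real, $\bar a\ne0$ & two inequalities (Thm.~\ref{thm:wedge})\\
polyhedral cone & same sign & two inequalities (Thm.~\ref{thm:cone})\\
ratio polyhedron & real & power cones (Thm.~\ref{thm:main})\\
\hline
two-variable, not homogeneous & all $1/6$ & no power-cone form (Prop.~\ref{prop:nonhom})\\
three-variable, homogeneous & integer & no semidefinite form (Prop.~\ref{prop:three})\\
$n-1$ wedges & all $1$ & SOC size $2^{\Omega(\sqrt n)}$ (Prop.~\ref{prop:size})\\
\hline
\end{tabular}
\medskip
\caption{The first three rows hold for all instances, in every dimension. The last three refer to specific examples.}
\label{tab:summary}
\end{table}

\section{Volume of the convex hull}\label{sec:volume}

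Belotti \cite{belotti} computes the volume of the hull for $n=2$ by integrating cross-sections, and asks which branching point minimizes the total volume of the two subproblems. With Theorem~\ref{thm:cone} the same method works for all $n$.

\begin{prop}\label{prop:vol}
Let $a>0$, and let $K$ be generated by $r^1,\dots,r^m\in\R^n_{++}$. Define
\begin{gather*}
V_0=\vol_n\{x\in K:g(x)\le1\},\qquad
V_1=\vol_n\conv\Big\{0,\frac{r^1}{g(r^1)},\dots,\frac{r^m}{g(r^m)}\Big\},\\
I=\frac{\beta}{n+\beta}\big(u^{1+n/\beta}-\ell^{1+n/\beta}\big),\qquad
I'=\frac{u-\ell}{n+1}\sum_{k=0}^nu^{k/\beta}\ell^{(n-k)/\beta}.
\end{gather*}
Then $\vol_{n+1}\conv F(K)=V_1\max\{I,I'\}-V_0\min\{I,I'\}$.
\end{prop}

\begin{proof}
The cross-section at $z$ is $\{x\in K:h(x)\le\tau_+(z)\}$ with its subset $\{x\in K:g(x)<\tau_-(z)\}$ removed. The set $\{h\le1\}$ is the polytope that defines $V_1$. By homogeneity, the cross-section has volume $V_1\tau_+(z)^n-V_0\tau_-(z)^n$. The numbers $I$ and $I'$ are the integrals of $z^{n/\beta}$ and $\theta(z)^n$ over $[\ell,u]$, and one of these two functions dominates the other on the whole interval.
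\end{proof}

\begin{corollary}
Let $n=2$, $a>0$ and $\alpha=a_2/\beta$. When $W_{12}$ is split along $x_2=rx_1$, the total volume of the two hulls has the unique minimizer
\[
r=\frac{a_2}{a_1}\cdot\frac{q^{1-\alpha}-p^{1-\alpha}}{p^{-\alpha}-q^{-\alpha}},
\]
whatever the values of $\ell$ and $u$. For $a_1=a_2$ this is $\sqrt{pq}$.
\end{corollary}

\begin{proof}
The quantity $V_0$ is additive under the split, and $V_1=\frac12(q-p)(pq)^{-\alpha}$ for the wedge with slopes $p$ and $q$. So we minimize
\[
(r-p)(pr)^{-\alpha}+(q-r)(qr)^{-\alpha}=r^{1-\alpha}(p^{-\alpha}-q^{-\alpha})+r^{-\alpha}(q^{1-\alpha}-p^{1-\alpha}).
\]
The derivative changes sign once, from negative to positive, at the stated point. This point lies in $(p,q)$ because the function has equal values at $p$ and $q$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:end}

The closed convex hull of a bounded monomial has a finite conic description on every ratio polyhedron, for all real exponents and in all dimensions. This class of domains is preserved by branching on a variable, on a ratio of two variables, or on $z$. The three kinds of branching can therefore be mixed while an exact hull remains available at every node.

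Three questions remain open.
\begin{itemize}
\item For the product of $n$ variables, the worst-case size of an SOC representation lies between $2^{\Omega(\sqrt n)}$ and $2^{O(n)}$. We have not determined the correct exponent.
\item Theorem~\ref{thm:main} and Corollary~\ref{cor:box} use auxiliary variables. We do not have explicit inequalities in the original variables for boxes with general exponents, even when $n=2$.
\item Proposition~\ref{prop:nonhom} rules out power cones for non-homogeneous two-variable constraints. We do not know whether, for rational exponents, such hulls are always semidefinite representable.
\end{itemize}

\end{document}
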